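\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{textcomp}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathscr M}
\newcommand{\sV}{\mathscr V}
\newcommand{\sX}{\mathscr X}
\newcommand{\No}[1]{\textup{\textnumero#1}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\Wss}{W^{\mathrm{ss}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
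\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title[K-moduli of the family 2.19]{K-moduli of the Fano threefolds \textnumero2.19 via local volumes of birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao identified the K-moduli stack of the Fano threefolds \textnumero2.19, which are Thaddeus' spaces of stable pairs on genus two curves, with a GIT quotient of the space of lines on intersections of two quadrics in $\bP^5$. We give a simpler proof of the full theorem. The main observation is that the Fujita--Liu bound on local volumes holds on birational contractions of a K-semistable Fano variety. It determines the K-semistable degenerations without any use of K3 surfaces, and it reduces the comparison with GIT to two explicit one-parameter subgroups.
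\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-polystable Fano varieties of fixed dimension and volume form a projective moduli space \cite{Xu25}. Describing one of its components is a separate problem, which is often solved by the \emph{moduli continuity method}:
\begin{enumerate}
\item find one K-semistable member of the family;
\item show that all K-semistable limits lie in an explicit parameter space;
\item show that K-semistability implies GIT semistability in that space;
\item deduce the converse from the properness of K-moduli.
\end{enumerate}
Zhao \cite{Zha24} carried this out for the family \No{2.19}. Its smooth members are the blow-ups of smooth $(2,2)$-complete intersections $V\subseteq\bP^5$ (family \No{1.14}) along a line $\ell$, and they have volume $26$. Steps (2) and (3) take up most of that work. The purpose of this paper is to replace them by short arguments.

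Let $\sM^K_{\No{2.19}}$ be the reduced irreducible component of the K-moduli stack $\sM^K_{3,26}$ whose general point is a smooth member of the family, and let $\overline M^K_{\No{2.19}}$ be its good moduli space. We use the same notation for \No{1.14}. The first theorem describes the limits.

\begin{theorem}[{\cite[Theorem 1.1]{Zha24}}]\label{thm:main1}
\leavevmode
\begin{enumerate}
\item Each $X\in\sM^K_{\No{2.19}}$ is the blow-up of a $(2,2)$-complete intersection in $\bP^5$ along a line. It is also the blow-up of $\bP^3$ along a curve $C$ with a resolution
\begin{equation}\label{eq:HB}
0\longrightarrow\cO_{\bP^3}(-4)^{\oplus2}\longrightarrow\cO_{\bP^3}(-3)^{\oplus2}\oplus\cO_{\bP^3}(-2)\longrightarrow\cI_C\longrightarrow0,
\end{equation}
and the unique quadric through $C$ is normal.
\item The stack $\sM^K_{\No{2.19}}$ is smooth and is a connected component of $\sM^K_{3,26}$. The space $\overline M^K_{\No{2.19}}$ is a normal projective variety.
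\end{enumerate}
\end{theorem}

Let $W\subseteq\Gr(2,21)\times\Gr(2,6)$ parametrize a pencil of quadrics in $\bP^5$ together with a line $\ell$ in its base scheme $V$. We write its points as $(V,\ell)$. Let $\eta$ and $\xi$ be the Pl\"ucker classes of the pencil and of the line. For rational $0<\epsilon\ll1$, let $\Wss$ be the semistable locus of $\eta+\epsilon\xi$. The second theorem identifies the moduli stack.

\begin{theorem}[{\cite[Theorem 1.2]{Zha24}}]\label{thm:main2}
Let $\ell$ be a line on a $(2,2)$-complete intersection $V\subseteq\bP^5$. Then $\Bl_\ell V$ is K-(semi/poly)stable if and only if $(V,\ell)$ is GIT (semi/poly)stable for $\eta+\epsilon\xi$. Blowing up the line induces isomorphisms
\[
[\Wss/\PGL(6)]\ \simeq\ \sM^K_{\No{2.19}},\qquad \Wss/\!\!/\PGL(6)\ \simeq\ \overline M^K_{\No{2.19}}.
\]
Moreover:
\begin{enumerate}
\item all smooth members of the family \No{2.19} are K-stable;
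\item if $\Bl_\ell V$ is K-semistable, then $V$ is K-semistable and is smooth along $\ell$;
\item forgetting $\ell$ gives morphisms $\sM^K_{\No{2.19}}\to\sM^K_{\No{1.14}}$ and $\overline M^K_{\No{2.19}}\to\overline M^K_{\No{1.14}}$ which commute with the good moduli space morphisms.
\end{enumerate}
\end{theorem}

Thaddeus' Fano moduli space of stable pairs on a smooth genus two curve is the blow-up of $\bP^3$ along a quintic embedding of the curve \cite{Tha94}. This is a smooth member of \No{2.19}, so it is K-stable by (1).

The idea of our proof is to study the limit of the varieties $V_t$ before that of their blow-ups $X_t$. The minimal model program turns a K-semistable limit $X$ of the $X_t$ into a limit $V$ of the $V_t$. We do not control the map $X\dashrightarrow V$, but anticanonical sections of $X$ remain regular on $V$. By Proposition \ref{prop:volume}, this alone gives
\begin{equation}\label{eq:key}
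\hvol(p,V)\ \geq\ \tfrac{27}{64}\cdot26\ >\ \tfrac{32}{3}\qquad\text{for all }p\in V.
\end{equation}
The inequality forces $V$ to be an intersection of two quadrics whose singular points are double points of rank at least three. The family of blow-ups then extends over the central fiber with ample anticanonical class, so it is the family we started with. The same rank condition also handles step (3).

\subsection*{Prior and related works}

The proof in \cite{Zha24} adapts the work of Liu and Zhao \cite{LZ25} on the family \No{2.15}. It shows that the limit of the hyperplane class of $V_t$ is nef on a small modification of the family, using general elephants, moduli of lattice-polarized K3 surfaces, and lifting of sections. Cheltsov, Kaloghiros, \'Smiech and Zhao \cite{CKSZ26} simplified this method by applying the Hodge index theorem on the anticanonical K3 surface. The deformation framework of \cite{KLPZ26} is also built on these surfaces. Our argument needs neither nefness nor K3 surfaces. We also avoid the test curves for the CM line bundle, the classification of pencils of quadrics, and the computations of obstruction spaces and of lines on $X$ that are used in \cite{Zha24}.

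Several ideas are borrowed. The counting argument in Proposition \ref{prop:volume} is that of K.~Fujita \cite{Fuj18} and Liu \cite{Liu18}; we run it on a different model. Han, Qi and Zhuang \cite{HQZ25} bound local volumes along a minimal model program by carrying along a graded linear series, and our proposition is a version of that principle which keeps the Fujita--Liu constant. Proving that a limit divisor is Cartier by a volume bound, and then applying T.~Fujita's classification, comes from \cite{SS17,LX19,LZ25}. The ample model that we use appears in \cite{LZ25,Zha24}. The ratio $5:26$ in Proposition \ref{prop:futaki} and the two weight vectors in Section \ref{sec:git} are in \cite{Zha24}, where the second is based on \cite[Appendix A]{SS17}. By a different method, \cite{DGV24} proves K-stability for infinitely many smooth members of the family.

\subsection*{Outline of the paper}

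Section \ref{sec:prelim} sets up the geometry and states the results that we quote. Section \ref{sec:limits} determines the K-semistable limits. Section \ref{sec:git} constructs the two one-parameter subgroups, and Section \ref{sec:moduli} proves the main theorems. Section \ref{sec:further} comments on other families.

\section{Preliminaries}\label{sec:prelim}

We work over $\bC$ and follow \cite{KM98} for singularities. The coordinates $x_0,\dots,x_5$ on $\bC^6$ are dual to the basis $e_0,\dots,e_5$.

\subsection{Geometry of the family \textnumero2.19}

For a line $\ell\subseteq\bP^5$ put $P:=\Bl_\ell\bP^5\subseteq\bP^5\times\bP^3$. Let $L$ and $H$ be the two hyperplane classes, and let $F\simeq\ell\times\bP^3$ be the exceptional divisor. Then $F\sim L-H$, the class $D:=L+H$ is very ample, and $-K_P\sim3D$. The number $L^{5-j}H^j$ is $1$ for $j\le3$ and $0$ otherwise, so $D^5=26$.

The variety $W$ is a Grassmannian bundle over $\Gr(2,6)$, so it is smooth and irreducible. Let $w=(V,\ell)\in W$. If $\ell=\langle e_0,e_1\rangle$, the pencil is spanned by
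\begin{equation}\label{eq:AB}
A=x_0l_0+x_1l_1+q,\qquad B=x_0l_0'+x_1l_1'+q',
\end{equation}
where $l_i,l_i',q,q'$ are forms in $x_2,\dots,x_5$. These are two sections of $2L-F\sim D$. We denote their zero scheme by $X_w\subseteq P$, and we consider the open subsets
\[
U:=\{w : V\text{ is an integral threefold and }\dim (X_w\cap F)\le2\}\ \subseteq\ W^\circ:=\{w:\dim X_w=3\}.
\]
A point lies in $W^\circ$ unless $A$ and $B$ have a common factor or are both singular along $\ell$. Over $W^\circ$ the $X_w$ form a flat family of complete intersections, with $-K_{X_w}=D|_{X_w}$ ample of volume $26$. If $w\in U$, then $X_w$ is Cohen--Macaulay and has no component in $F$. Hence it is integral and equals $\Bl_\ell V$.

We call $V$ a \emph{cone} if $A$ and $B$ have a common singular point. Suppose that $V$ is a threefold and not a cone, and let $p\in V$ be singular. Exactly one quadric of the pencil is singular at $p$, and near $p$ it defines $V$ as a hypersurface in any other member. The quadratic part of this equation is the restriction of the first quadric to the tangent hyperplane of the second. Its rank is the \emph{rank of $p$}. We call $V$ \emph{mild} if it is an integral threefold, is not a cone, and all its singular points have rank at least $3$.

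\begin{lemma}\label{lem:degenerate}
Let $V$ be an integral threefold which is not a cone, and suppose $(V,\ell)\in W\setminus U$. Then $V$ is singular along $\ell$, and some point of $\ell$ has rank at most $2$. In particular, $(V,\ell)\in U$ whenever $V$ is mild.
\end{lemma}

\begin{proof}
The bilinear forms $x_0l_0+x_1l_1$ and $x_0l'_0+x_1l'_1$ define $X_w\cap F$ in $\ell\times\bP^3$, so they have a common factor. They have none of bidegree $(1,0)$, because $V$ is not a cone. According to whether they are linearly dependent or not, we can therefore arrange that
\[
(A,B)=(x_0x_2+x_1x_3+q,\ q')\qquad\text{or}\qquad(A,B)=(x_0x_2+q,\ x_1x_2+q').
\]
Every point $se_0+te_1$ is then singular on $V$. Its rank is that of the ternary form $q'|_{sx_2+tx_3=0}$, respectively $(tq-sq')|_{x_2=0}$. The discriminant of this form is homogeneous of degree $2$, respectively $3$, in $(s,t)$, so it vanishes at some point of $\ell$.
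\end{proof}

The next lemma is the classical projection from a line.

\begin{lemma}\label{lem:link}
If $w\in U$ and $V$ is smooth along $\ell$, then $X_w\simeq\Bl_C\bP^3$ for a curve $C$ with the resolution \eqref{eq:HB}, and the unique quadric through $C$ is normal.
\end{lemma}

\begin{proof}
The coefficients in \eqref{eq:AB} give a map $M\colon\cO(-1)^{\oplus2}\to\cO^{\oplus2}\oplus\cO(1)$ on $\bP^3$, and $X_w=\Proj_{\bP^3}\Sym(\coker M)$. As $X_w$ is integral and $H^3D^2=1$, the morphism $X_w\to\bP^3$ is birational. Its fibers have positive dimension over the scheme $C$ defined by the maximal minors of $M$, so $\dim C\le1$. The Hilbert--Burch theorem gives $\coker M\simeq\cI_C(3)$, which is \eqref{eq:HB}. The integral scheme $\Proj\Sym\cI_C$ coincides with its closed subscheme $\Bl_C\bP^3$.

The quadric through $C$ is $Q=\{l_0l_1'=l_1l_0'\}$. The surface $X_w\cap F$ is a $\bP^1$-bundle over $\ell$, it maps onto $Q$ with linear fibers, and $H^2FD^2=2$. So $Q_{\rm red}$ is irreducible of degree two, and $Q$ is normal.
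\end{proof}

We need three known facts about $V$ itself.

\begin{theorem}\label{thm:quadrics}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Fuj90}} Let $V$ be a klt projective threefold with $-K_V\sim2L$, where $L$ is ample and Cartier and $L^3=4$. Then $|L|$ embeds $V$ in $\bP^5$ as a $(2,2)$-complete intersection.
\item \textup{\cite[Theorem 4.2]{AL00}} A pencil of quadrics in $\bP^5$ is GIT semistable if and only if its discriminant is nonzero and has no root of multiplicity $\ge4$. It is stable if its base scheme is a smooth threefold.
\item \textup{\cite[Theorem 1.1]{SS17}} The base scheme of a semistable pencil is a K-semistable $\bQ$-Fano threefold.
\end{enumerate}
\end{theorem}

In (3) the cited theorem treats polystable pencils, and the semistable case follows by openness.

\subsection{K-stability and K-moduli}

A \emph{$\bQ$-Fano variety} is a klt projective variety $X$ with $-K_X$ ample. By \cite{Fuj19,Li17}, it is K-semistable if and only if the log discrepancy of every prime divisor $E$ over $X$ satisfies
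\begin{equation}\label{eq:beta}
A_X(E)\ \ge\ \frac1{(-K_X)^n}\int_0^\infty\vol(-K_X-tE)\,dt,\qquad n=\dim X.
\end{equation}

\begin{theorem}\label{thm:K}
\leavevmode
\begin{enumerate}
\item \textup{\cite{BLX22,Xu20}} K-semistability is open in $\bQ$-Gorenstein families.
\item \textup{(See \cite{Xu25}.)} The stack $\sM^K_{n,d}$ of K-semistable $\bQ$-Fano varieties of dimension $n$ and volume $d$ is of finite type and has a projective good moduli space. Its closed points are the K-polystable varieties, and those with finite stabilizer are the K-stable ones.
\item \textup{\cite{LX14}, \cite[Lemma 3.1]{LWX21}} Let $\sX\to\bP^1$ be a compactified test configuration of a K-semistable $\bQ$-Fano threefold, with $\sX$ Gorenstein and $-K_{\sX/\bP^1}$ relatively ample. Then $(-K_{\sX/\bP^1})^4\le0$. If equality holds and $\sX_0$ is klt, then $\sX_0$ is K-semistable.
\item \textup{\cite[\S4.4]{ACC23}} Some smooth member of the family \No{2.19} is K-semistable.
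\end{enumerate}
\end{theorem}

For normal $\sX$, the number $-(-K_{\sX/\bP^1})^4$ in (3) is a positive multiple of the Futaki invariant. In general it is at least the same multiple of the Futaki invariant of the normalization, because the conductor is effective.

\subsection{Local volumes}

Let $y\in Y$ be an $n$-dimensional klt singularity. For a prime divisor $E$ over $Y$ with center $y$, put
\[
\vol_y(E):=\lim_{k\to\infty}\frac{n!}{k^n}\dim\big(\cO_{Y,y}/\{f:\ord_Ef\ge k\}\big).
\]
The \emph{local volume} is $\hvol(y,Y):=\inf_EA_Y(E)^n\vol_y(E)$.

\begin{theorem}\label{thm:local}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 27]{Liu18}} One has $\hvol(y,Y)\le\lct(\mathfrak a_\bullet)^n\mult(\mathfrak a_\bullet)$ for every graded sequence $\mathfrak a_\bullet$ of $\mathfrak m_y$-primary ideals.
\item \textup{\cite[Theorem 1.3]{XZ21}} If $(y'\in Y')\to(y\in Y)$ is a finite morphism of klt germs of degree $r$, \'etale in codimension one, then $\hvol(y',Y')=r\cdot\hvol(y,Y)$.
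\item \textup{\cite[Theorem 1.3]{LX19}} If $n=3$ and $\hvol(y,Y)>16$, then $y$ is a smooth point.
\end{enumerate}
\end{theorem}

\section{K-semistable limits over a curve}\label{sec:limits}

In this section $0\in T$ is a smooth pointed affine curve, which we shrink freely, and $T^\circ:=T\setminus\{0\}$. We prove the following.

\begin{theorem}\label{thm:limit}
Let $\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano threefolds with $X:=\sX_0$ K-semistable. Suppose that over $T^\circ$ it is the family $X_{w(t)}$ given by a morphism $t\mapsto w(t)=(V_t,\ell_t)$ to $U$, with all $V_t$ smooth. Then $X\simeq X_w$ for some $w\in U$.
\end{theorem}

\subsection{Volume comparison on birational models}

We regard sections of $-mK_X$ as rational tensors, so that they make sense on every birational model of $X$.

\begin{prop}\label{prop:volume}
Let $X$ be a K-semistable $\bQ$-Fano variety of dimension $n$ and volume $d$. Let $Y$ be a normal projective variety birational to $X$, with $K_Y$ $\bQ$-Cartier. Assume that
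\[
H^0(X,-mK_X)\ \subseteq\ H^0(Y,-mK_Y)
\]
for all sufficiently divisible $m$, as is the case if $X\dashrightarrow Y$ extracts no divisor. Then $Y$ is klt, and $\hvol(y,Y)\ge\big(\frac n{n+1}\big)^nd$ for every closed point $y\in Y$.
\end{prop}

\begin{proof}
Let $E$ be a prime divisor on a common resolution, and put $c:=A_Y(E)-A_X(E)$. Let $0\ne s\in H^0(X,-mK_X)$. As a tensor on the resolution, $s$ has order $\ord_E(\dv_Xs)-m(A_X(E)-1)$ along $E$. The same formula holds for $Y$, so
\[
\ord_E(\dv_Ys)\ =\ \ord_E(\dv_Xs)+mc.
\]
For general $s$ the first term on the right is zero. Hence $c\ge0$, and $Y$ is klt.

Now let $E$ have center $y$, and put $v:=\vol_y(E)$. The condition $\ord_E(\dv_Xs)\ge mt$ says that the germ of $s$ at $y$ has order at least $m(t+c)$ along $E$. Counting these linear conditions in $\cO_{Y,y}$ gives $\vol(-K_X-tE)\ge d-v(t+c)^n$. By \eqref{eq:beta},
\[
A_Y(E)\ \ge\ c+\frac1d\int_0^\infty\vol(-K_X-tE)\,dt\ \ge\ \int_0^\infty\max\Big\{0,\,1-\frac{vu^n}d\Big\}\,du\ =\ \frac n{n+1}\Big(\frac dv\Big)^{1/n}.
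\]
This is the required bound on $A_Y(E)^nv$.
\end{proof}

\begin{lemma}\label{lem:mild}
Let $V\subseteq\bP^5$ be a klt $(2,2)$-complete intersection. If all its local volumes exceed $4$, it is not a cone. If they all exceed $32/3$, it is mild.
\end{lemma}

\begin{proof}
Blowing up a vertex of a cone gives a divisor with log discrepancy $5-4=1$ and volume $4$. This proves the first claim.

At a point $p$ of rank at most $2$, write $V=\{f(z_1,\dots,z_4)=0\}$, where the quadratic part of $f$ involves only $z_1$ and $z_2$. Give the variables the weights $(3,3,2,2)$, so that $f$ has weighted order $e\ge6$. Let $\mathfrak a_k\subseteq\cO_{V,p}$ be generated by the monomials of weight at least $k$. Then $\mult(\mathfrak a_\bullet)=e/36$, and $\lct(\mathfrak a_\bullet)\le10-e$ by inversion of adjunction. Theorem \ref{thm:local}(1) gives $\hvol(p,V)\le(10-e)^3e/36\le32/3$.
\end{proof}

\subsection{The limit of the quartic del Pezzo threefolds}

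\begin{prop}\label{prop:cartier}
Let $\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano threefolds of volume $d\ge19$, with $X:=\sX_0$ K-semistable. Let $\psi\colon\sX\dashrightarrow\sV$ be a birational map over $T$ which extracts no divisor. Assume that $\sV$ is normal, projective over $T$ and smooth over $T^\circ$, and that $K_\sV$ is $\bQ$-Cartier. Then:
\begin{enumerate}
\item $V:=\sV_0$ is klt, and its local volumes are at least $27d/64$;
\item every $\bQ$-Cartier Weil divisor on $\sV$ is Cartier.
\end{enumerate}
\end{prop}

\begin{proof}
(1) As $\psi$ extracts no divisor, $V$ is the birational transform of $X$, and $\psi$ is an isomorphism at the generic point of $X$. By inversion of adjunction and Bertini's theorem, there is a plt pair $(\sX,X+\Delta)$ with $\lfloor\Delta\rfloor=0$ and $K_\sX+X+\Delta\sim_\bQ0$. It is crepant to its push-forward, so $(\sV,V)$ is plt. Thus $V$ is normal and klt \cite[5.50, 5.51]{KM98}.

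For sufficiently divisible $m$, a section of $-mK_X$ extends to a section of $-mK_{\sX/T}$. We push the extension forward to $\sV$ and restrict it to $V$. This shows $H^0(X,-mK_X)\subseteq H^0(V,-mK_V)$, so Proposition \ref{prop:volume} applies.

(2) Suppose that such a divisor has index $r\ge2$ at a point $p$, necessarily on $V$. Let $(p'\in\sV')\to(p\in\sV)$ be its index one cover, and let $V'$ be the central fiber of $\sV'$. The cover is \'etale over the smooth locus of $\sV$, which contains that of $V$. The pair $(\sV',V')$ is plt by \cite[5.20]{KM98}. So $V'\to V$ is a cover of klt germs of degree $r$, \'etale in codimension one. By Theorem \ref{thm:local}(2),
\[
\hvol(p',V')\ \ge\ 2\cdot\tfrac{27}{64}\cdot19\ >\ 16.
\]
By Theorem \ref{thm:local}(3), $\sV'\to T$ is smooth at $p'$. Linearize the action of the Galois group at $p'$, keeping a parameter $t$ of $T$ as one coordinate. The $t$-axis is then fixed pointwise. This is impossible, because the cover is \'etale over $T^\circ$.
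\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Extend the class $L$ from $T^\circ$ to a Weil divisor on $\sX$. A small $\bQ$-factorialization of $\sX$ is a Mori dream space over $T$ \cite[Corollary 1.3.2]{BCHM}. Hence this big divisor has an ample model $\psi\colon\sX\dashrightarrow\sV$. The map $\psi$ is birational and extracts no divisor, and the push-forward $\cL$ of our divisor is $\bQ$-Cartier and ample. Over $T^\circ$, the family $\sV$ is that of the $V_t$. Its central fiber $V$ is a principal prime divisor, so the relation $-K_\sV\sim2\cL$ extends across it.

By Proposition \ref{prop:cartier}, $\cL$ is Cartier, $V$ is klt, and \eqref{eq:key} holds. By Theorem \ref{thm:quadrics}(1) and Lemma \ref{lem:mild}, $V$ is a mild $(2,2)$-complete intersection. Since $H^1(V,\cO_V(1))=0$, the sections of $\cL$ embed $\sV$ in $\bP^5\times T$. In these coordinates, extend $t\mapsto(V_t,\ell_t)$ to a morphism $T\to W$. The limit pencil vanishes on $V$, so the value at $0$ is a pair $w=(V,\ell)$. It lies in $U$ by Lemma \ref{lem:degenerate}.

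Let $\sX'\to T$ be the resulting family of complete intersections, with $\sX'_0=X_w$. It is normal, because it is Cohen--Macaulay, smooth over $T^\circ$, and has reduced central fiber. The families $\sX$ and $\sX'$ agree over $T^\circ$, and both agree with $\sV$ at the generic point of the central fiber. So they are isomorphic in codimension one. Both have relatively ample anticanonical divisor, and therefore $\sX\simeq\sX'$.
\end{proof}

\section{GIT for lines on intersections of two quadrics}\label{sec:git}

Let $\lambda$ be a one-parameter subgroup (1-PS) of $\SL(6)$, acting by $x_i\mapsto s^{r_i}x_i$. The \emph{limit} of $w\in W$ is $\lim_{s\to0}\lambda(s)w$. If the lowest weight parts $A_0,B_0$ of $A,B$ are linearly independent, they span the limit pencil. The Hilbert--Mumford weights are then
\[
\mu^\eta(w,\lambda)=-\wt A_0-\wt B_0,\qquad \mu^\xi(w,\lambda)=\max\{r_i+r_j: x_i,x_j\text{ are independent on }\ell\}.
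\]
We write $\mu:=(\mu^\eta,\mu^\xi)$ and order $\bZ^2$ lexicographically. The following criterion is standard.

\begin{lemma}\label{lem:lex}
For $0<\epsilon\ll1$, a point $w\in W$ is semistable (resp.\ stable) for $\eta+\epsilon\xi$ if and only if $\mu(w,\lambda)\ge0$ (resp.\ $>0$) for every nontrivial 1-PS $\lambda$.
\end{lemma}

\begin{proof}
Fix a maximal torus. As $w$ varies, only finitely many functions $\mu(w,\cdot)$ occur on its cocharacters, and they are all linear on the cones of one rational fan. So both conditions can be tested on the translates of $w$ and the finitely many ray generators. For these, and for small $\epsilon$, the number $\mu^\eta+\epsilon\mu^\xi$ has the sign of $\mu$.
\end{proof}

To obtain test configurations, we need destabilizing subgroups whose limits stay in $W^\circ$.

\begin{lemma}\label{lem:1ps-line}
Let $w=(V,\ell)\in W$, where $V$ is an integral threefold and not a cone. If $V$ is singular at a point of $\ell$, then some 1-PS $\lambda$ has $\mu(w,\lambda)=(0,-1)$ and limit in $W^\circ$.
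\end{lemma}

\begin{proof}
Let $\ell=\langle e_0,e_1\rangle$, with $e_0$ the singular point. We may take $A=x_0x_5+a$, where neither $a$ nor $B$ involves $x_0$. For the weights $(-1,0,0,0,0,1)$ we get $A_0=x_0x_5+a|_{x_5=0}$ and $B_0=B|_{x_5=0}$. The latter is nonzero because $V$ is integral. Hence $\mu=(0,-1)$. The line is fixed, and $A_0$ is smooth at $e_0$. A factor of $B_0$ involves neither $x_0$ nor $x_5$, so it cannot divide $A_0$. Thus the limit is in $W^\circ$.
\end{proof}

\begin{lemma}\label{lem:1ps-pencil}
Let $w=(V,\ell)\in W$, where $V$ is mild and its pencil is unstable. Then some 1-PS $\lambda$ has $\mu^\eta(w,\lambda)=-1$, $\mu^\xi(w,\lambda)\le5$, and limit in $W^\circ$.
\end{lemma}

\begin{proof}
Identify quadrics with symmetric matrices. By Theorem \ref{thm:quadrics}(2) we can choose generators with $s^4\mid\det(A+sB)$. Regard $A+sB$ as a bilinear form on $\bC(\!(s)\!)^6$. Call a lattice \emph{integral} if the form takes values in $\bC[\![s]\!]$ on it.

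Suppose that an integral lattice has Gram matrix $M(s)$ with $s^2\mid\det M$. Then $\ker M(0)$ contains a vector $e\ne0$ with $e^{\mathsf T}M'(0)e=0$. This is clear if the kernel has dimension at least two. If it is spanned by $e$, it holds because $(\det M)'(0)$ is a nonzero multiple of $e^{\mathsf T}M'(0)e$. Adjoining $e/s$ keeps the lattice integral and divides the determinant by $s^2$.

Doing this twice, we find an integral lattice containing $\bC[\![s]\!]^6$ with colength two. There are two possibilities, with $e_0,e_1\in\bC^6$ and $e_0\neq0$.
\begin{itemize}
\item We have adjoined $e_0/s$ and $e_1/s$, where $e_0,e_1$ are independent. Integrality says that $Ae_0=Ae_1=0$ and $B(e_i,e_j)=0$ for $i,j\in\{0,1\}$.
\item We have adjoined $(e_0+se_1)/s^2$. Integrality says that $Ae_0=0$, $Ae_1=-Be_0$, and $B(e_0,e_1)=B(e_1,e_1)=0$. The two vectors are independent, since otherwise $Be_0=0$ and $V$ would be a cone.
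\end{itemize}
In both cases the line $\langle e_0,e_1\rangle$ lies on $V$; it need not be $\ell$. Moreover $Ae_0=0$, and $Ae_1$ and $Be_0$ are multiples of one linear form $x_5$ vanishing on this line. So in suitable coordinates
\[
A=a\,x_1x_5+q,\qquad B=b\,x_0x_5+x_1l+q',
\]
where $a,b\in\bC$ and $l,q,q'$ are forms in $x_2,\dots,x_5$. Let a bar denote restriction to $x_5=0$. Since $V$ is not a cone, $b\ne0$. The rank of the singular point $e_0$ is that of $\bar q(x_2,x_3,x_4)$, so $\bar q$ is nondegenerate.

Take the weights $(-5,-2,1,1,1,4)$. Then $A_0=ax_1x_5+\bar q$ has weight $2$, and $B_0=bx_0x_5+x_1\bar l$ has weight $-1$. Hence $\mu^\eta=-1$ and $\mu^\xi\le4+1$. The quadric $A_0$ is irreducible and is not proportional to $B_0$. A common singular point of the two satisfies $x_2=x_3=x_4=0$ and $x_0=x_5=0$, so they are not both singular along a line. Thus the limit is in $W^\circ$.
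\end{proof}

\section{The K-moduli stack of the family \textnumero2.19}\label{sec:moduli}

Let $W^K\subseteq U$ be the set of $w$ for which $X_w$ is a K-semistable $\bQ$-Fano variety. It is $\PGL(6)$-invariant, and it is open and nonempty by Theorem \ref{thm:K}(1),(4). We show that $W^K$ presents the K-moduli stack and equals $\Wss$.

\subsection{Computation of Futaki invariants}

\begin{prop}\label{prop:futaki}
Let $w\in W^K$, and let $\lambda$ be a 1-PS with limit $w_0\in W^\circ$. Then
\[
26\,\mu^\eta(w,\lambda)+5\,\mu^\xi(w,\lambda)\ \ge\ 0.
\]
If equality holds and $X_{w_0}$ is klt, then $X_{w_0}$ is K-semistable.
\end{prop}

\begin{proof}
Gluing two trivial bundles by $\lambda$ gives a bundle $\cE$ on $\bP^1$ of rank $6$ and degree $0$. The family $\lambda(s)w$ over $\bA^1$ glues to the constant family on the other chart. This gives rank two subbundles $\cP\subseteq\Sym^2\cE^*$ and $\cS\subseteq\cE$, of degrees $-\mu^\eta$ and $-\mu^\xi$.

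Blow up the bundle of lines $\bP(\cE)$ along the surface $\bP(\cS)$. The result is a $\bP^2$-bundle over $\bP(\cE/\cS)$. Define $L$, $F$, $H=L-F$ and $D=L+H$ as before, and let $f$ be the class of a fiber over $\bP^1$. The relative anticanonical class is $3D$. From $L^6=0$ and $L^3F=0$ we get $L^{6-j}H^j=0$ for $j\le3$. Also $H^5=0$ and $L^2H^4=-\deg(\cE/\cS)=-\mu^\xi$. Therefore $D^6=-15\mu^\xi$.

The compactified test configuration $\sX$ of $X_w$ is the zero scheme of a regular section of $\cP^*\otimes\cO(D)$. So it has class $D^2+\mu^\eta fD$, and $-K_{\sX/\bP^1}=D-\mu^\eta f$. Hence
\[
(-K_{\sX/\bP^1})^4=(D-\mu^\eta f)^4(D^2+\mu^\eta fD)=D^6-3\mu^\eta fD^5=-3\,(5\mu^\xi+26\mu^\eta).
\]
Now apply Theorem \ref{thm:K}(3).
\end{proof}

\begin{corollary}\label{cor:KtoGIT}
One has $W^K\subseteq\Wss$. For every $w=(V,\ell)\in\Wss$, the variety $V$ is K-semistable and smooth along $\ell$. In particular $w\in U$, and $X_w$ is klt.
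\end{corollary}

\begin{proof}
Let $w=(V,\ell)\in W^K$. The complete intersection $V$ is normal away from $\ell$, hence normal. Proposition \ref{prop:volume} applied to $X_w\to V$ shows that $V$ is klt and satisfies \eqref{eq:key}. So $V$ is mild by Lemma \ref{lem:mild}. If its pencil were unstable, Lemma \ref{lem:1ps-pencil} would contradict Proposition \ref{prop:futaki}, because $-26+5\cdot5<0$. Thus $\mu^\eta(w,\lambda)\ge0$ for all $\lambda$. If $\mu^\eta(w,\lambda)=0$, then the limit pencil is semistable, so it contains a smooth quadric. The limit is then in $W^\circ$, and Proposition \ref{prop:futaki} gives $\mu^\xi(w,\lambda)\ge0$. By Lemma \ref{lem:lex}, $w\in\Wss$.

Now let $w\in\Wss$. Its pencil is semistable by Lemma \ref{lem:lex}. By Theorem \ref{thm:quadrics}(2),(3), $V$ is K-semistable and not a cone. It is smooth along $\ell$ by Lemma \ref{lem:1ps-line}.
\end{proof}

\subsection{Identification with the GIT quotient}

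\begin{prop}\label{prop:open}
The morphism $\varphi\colon[W^K/\PGL(6)]\to\sM^K_{3,26}$ given by $w\mapsto X_w$ is an open and closed immersion with image $\sM^K_{\No{2.19}}$.
\end{prop}

\begin{proof}
Let $w=(V,\ell)\in W^K$ and $X:=X_w$. The Grothendieck--Lefschetz theorem gives $\Pic V=\bZ L$. As $V$ is smooth along $\ell$, we have $\Pic X=\bZ L\oplus\bZ H$. The classes $L$ and $H$ are nef and not ample, so they are the primitive generators of the nef cone. They are distinguished by $L^3=4$ and $H^3=1$. Now $|L|$ recovers $V\subseteq\bP^5$, and $\ell$ is the image of the exceptional divisor. Hence every isomorphism $X_w\simeq X_{w'}$ with $w'\in W^K$ comes from a unique element of $\PGL(6)$. That is, $\varphi$ is fully faithful on $\bC$-points.

Next we check that $\varphi$ is smooth. Let $R'\to R$ be a surjection of Artin local $\bC$-algebras. Let $X'$ be a deformation of $X$ over $R'$ whose restriction to $R$ comes from an $R$-point of $W^K$. We must lift this point. Using the group action, we may assume that its line is constant.

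A morphism to $P$ is given by two line bundles $L,H$ and sections $x_0,x_1$ of $L$, $y_2,\dots,y_5$ of $H$, and $z$ of $L-H$, subject only to open conditions; here $x_i=zy_i$ for $i\ge2$. On $X$ the classes $0$, $L$, $H$, $L-H$ and $D$ have no higher cohomology by Kawamata--Viehweg vanishing, since adding $-K_X=L+H$ makes each of them nef and big. So the line bundles and sections lift from $R$ to $R'$, and they embed $X'$ in $P\times\Spec R'$.

By the Koszul complex, $H^0(P,D)\to H^0(X,D)$ is surjective and its kernel is the pencil. The module $H^0(X',D)$ is free and commutes with base change. So the kernel of $H^0(P,D)\otimes R'\to H^0(X',D)$ is a rank two direct summand lifting the pencil over $R$. Its zero scheme contains the flat scheme $X'$ and has the same closed fiber, so it equals $X'$. This is the required lift.

A smooth morphism which is fully faithful on $\bC$-points is an open immersion. The image of $\varphi$ is thus a smooth irreducible open substack, in which the smooth members of \No{2.19} are dense. Every $\bC$-point of its closure is, after a base change, the central fiber of a family as in Theorem \ref{thm:limit}. By that theorem the image is closed, so it is $\sM^K_{\No{2.19}}$.
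\end{proof}

\begin{theorem}\label{thm:equal}
One has $W^K=\Wss$.
\end{theorem}

\begin{proof}
Corollary \ref{cor:KtoGIT} and Proposition \ref{prop:open} give a dominant morphism $\overline M^K_{\No{2.19}}\to\Wss/\!\!/\PGL(6)$. It is surjective because its source is projective. So each fiber of $\Wss\to\Wss/\!\!/\PGL(6)$ contains a point $u\in W^K$. Choose a 1-PS $\lambda$ for which the limit $w_0$ of $u$ lies in the closed orbit of this fiber. Then
\[
\mu(u,\lambda)=\mu(w_0,\lambda)=-\mu(w_0,\lambda^{-1}),
\]
and this vanishes by Lemma \ref{lem:lex}. By Corollary \ref{cor:KtoGIT}, $w_0\in U$ and $X_{w_0}$ is klt. Hence $w_0\in W^K$ by Proposition \ref{prop:futaki}. Every orbit in the fiber has $w_0$ in its closure, and $W^K$ is open and invariant. So $W^K$ contains the whole fiber.
\end{proof}

Theorem \ref{thm:main2} also allows pairs outside $U$, for which $\Bl_\ell V\neq X_w$. The last lemma excludes them. It does so even if a weak $\bQ$-Fano variety is called K-semistable whenever its anticanonical model is, as in \cite{Zha24}.

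\begin{lemma}\label{lem:outside}
Let $w=(V,\ell)\in W$ with $V$ a complete intersection. If $X:=\Bl_\ell V$ is K-semistable, then $w\in U$.
\end{lemma}

\begin{proof}
As before, $V$ is normal. Apply Proposition \ref{prop:volume} to the anticanonical model of $X$ and to $V$. It shows that $V$ is klt, with local volumes at least $\frac{27}{64}(-K_X)^3$. In particular $V$ is not a cone with vertex $\ell$ over a genus one curve, so $w\in W^\circ$. As $X$ is a component of $X_w$, duality gives a nonzero map $\omega_X\to\omega_{X_w}|_X=\cO_X(-D)$. Thus, computing on $X$,
\[
(-K_X)^3\ \ge\ D^3\ \ge\ L^3+3L^2H\ =\ 16.
\]
By Lemma \ref{lem:mild}, $V$ is not a cone. Suppose that $w\notin U$. By Lemma \ref{lem:degenerate}, $V$ is locally a hypersurface of multiplicity $k\ge2$ along $\ell$. Adjunction gives $-K_X=2L+(k-2)F$, so $(-K_X)^3\ge32$. Then $V$ is mild by Lemma \ref{lem:mild}, which contradicts Lemma \ref{lem:degenerate}.
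\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By Proposition \ref{prop:open} and Theorem \ref{thm:equal}, $\sM^K_{\No{2.19}}$ is a connected component of $\sM^K_{3,26}$ and is isomorphic to the smooth stack $[\Wss/\PGL(6)]$. Its good moduli space is therefore the normal projective variety $\Wss/\!\!/\PGL(6)$. Together with Corollary \ref{cor:KtoGIT} and Lemma \ref{lem:link}, this proves Theorem \ref{thm:main1}.

By Theorem \ref{thm:equal} and Lemma \ref{lem:outside}, $\Bl_\ell V$ is K-semistable if and only if $(V,\ell)\in\Wss$. On both sides, the polystable objects are the closed points of the stack, and the stable ones are the closed points with finite stabilizer. So these notions agree as well.

If $V$ is smooth, its pencil is stable, and $(V,\ell)$ is stable by Lemma \ref{lem:lex}. This proves (1). Statement (2) is part of Corollary \ref{cor:KtoGIT}. By (2), the family of the varieties $V$ defines a morphism $[\Wss/\PGL(6)]\to\sM^K_{3,32}$. Its source is reduced and irreducible, so it factors through $\sM^K_{\No{1.14}}$. The universal property of good moduli spaces now gives (3).
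\end{proof}

\section{Further discussion}\label{sec:further}

Proposition \ref{prop:cartier} is not specific to the family \No{2.19}. Consider the family \No{2.16} of blow-ups of $(2,2)$-complete intersections along a conic, which has volume $22$. The argument of Section \ref{sec:limits} shows that the corresponding ample model of a K-semistable degeneration is again a $(2,2)$-complete intersection; compare \cite[Appendix A]{KLPZ26}. To recover the blow-up, however, we used $27d/64>32/3$, which requires $d\ge26$.

\begin{problem}
For the families \No{2.15} and \No{2.16}, can the K-semistable limit be recovered from the ample model without using an anticanonical K3 surface?
\end{problem}

\end{document}
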